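\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Energy-Norm Well-posedness and Linear-Cost Robust\\ Preconditioners
for Discretized\\ Fluid-Structure Interaction Systems}
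\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the saddle point systems produced by monolithic arbitrary
Lagrangian-Eulerian discretizations of fluid-structure interaction. Xu and Yang
proved that they are uniformly well-posed in an augmented velocity norm, and
left the solution of the augmented block open. We prove uniform well-posedness
in the energy norm itself, by identifying the norm of the pressure Schur
complement for all material parameters, time steps and mesh sizes. We then
construct a preconditioner, sub-blocks included, whose condition number is
bounded independently of all these quantities. Nearly incompressible structures
are treated in mixed form. For $n$ unknowns in two or three dimensions, setting
up and applying the preconditioner take $O(n)$ operations on uniformly refined
meshes. On general shape-regular meshes an application takes at most
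$O(n\log n)$ operations.
\end{abstract}

\section{Introduction}

Fluid-structure interaction (FSI) couples two materials whose densities and
stiffnesses may differ by many orders of magnitude. A monolithic arbitrary
Lagrangian-Eulerian (ALE) method solves a large saddle point system for both
materials at every time step. One would like to solve this system in a number of
operations proportional to its size, with a constant that depends on neither the
materials nor the time step.

Multigrid and block factorization methods for monolithic FSI have been developed
by many authors; see, for example, \cite{GKW,LY}. A parameter-uniform analysis
was given by Xu and Yang \cite{XY} in the framework of \cite{MW,Zul}. They add
the term $r_{\max}\|\dv\bv_f\|^2$, or a projected version of it, to the velocity
energy and measure the pressure by $r_{\max}^{-1}\|q\|^2$. Here $r_{\max}$ is
the maximum of $1$ and all the coefficients of the time-discrete problem. Under
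bounds on the gradient of the structure flow map, they prove uniform
well-posedness in these norms. Their preconditioners require the inverse of the
augmented velocity block, which has both a large grad-div term and jumping
coefficients. They compute it by a direct method and leave robust solvers for it
open. Operator preconditioners for rigid bodies have recently been studied in
\cite{Xin}.

Augmentation can be avoided if the pressure Schur complement is understood. For
a single fluid, its inverse is equivalent to the sum of an inverse mass operator
and an inverse Laplacian. This is the Cahouet-Chabard preconditioner \cite{CC},
justified on Lipschitz domains in \cite{MSW}. Olshanskii, Peters and Reusken
\cite{OPR} introduced a weighted version for two materials, and Fu and Kuang
\cite{FK} adapted such ideas to linear FSI. We show in Proposition~\ref{pr:cc}
that the weighted version is not uniform when both coefficients jump. Such
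double jumps also complicate multilevel methods for the velocity block
\cite{KXZ}. We know of no earlier preconditioner for FSI with both a proved
uniform bound and linear cost.

In this paper we first determine the Schur complement norm up to uniform
constants (Theorems~\ref{th:cont} and~\ref{th:disc}). It has the
Cahouet-Chabard form on each subdomain, plus one term that involves only
boundary values. This gives uniform well-posedness of the system of \cite{XY} in
the energy norm, with no augmentation and no bounds on the gradient of the flow
map. On quasi-uniform meshes the only stability assumption is the usual Stokes
inf-sup condition. The lemma behind this fact answers a question of Guzm\'an,
Salgado and Sayas \cite{GSS}.

Our main result, Theorem~\ref{th:main}, turns this norm into a preconditioner
with a uniformly bounded condition number. It uses scalar Dirichlet
preconditioners on the two subdomains and a coarse problem whose size is
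proportional to the number of boundary faces. The coarse problem contains all of
the coupling, and it can be solved exactly within the stated cost.

Several ingredients come from other settings. Interface terms of fractional
order occur in preconditioners for other coupled problems \cite{HKM}. Splittings
based on explicit extension operators are classical in domain decomposition
\cite{HLMN}. Our coarse space is a variant of the boundary concentrated finite
element spaces, for which Khoromskij and Melenk gave a fast direct solver in two
dimensions \cite{KM}.

Section~2 sets up the model, and Section~3 proves well-posedness. Section~4
constructs the preconditioner and compares it with the Cahouet-Chabard approach.

\section{The FSI model}

We consider one time step, of size $k$, of the geometry-convective explicit
scheme in \cite{XY}. The reference domains
$\hat\Omega_f,\hat\Omega_s\subset\mathbb R^N$, $N=2,3$, are disjoint, bounded,
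connected Lipschitz domains with interface $\hat\Gamma$. The ALE map $\cA$ is
known. It is bi-Lipschitz, maps $\hat\Omega_f$ onto a Lipschitz domain
$\Omega_f$, and agrees with the structure flow map on $\hat\Gamma$. The
structure is always described on its reference domain, so we write
$\Omega_s=\hat\Omega_s$.

On each subdomain the velocity vanishes on a part of the outer boundary of
positive measure; this defines $H^1_D$. Traction conditions hold on the rest of
the outer boundary. The velocity space is
\[
\V=\{\bv=(\bv_f,\bv_s)\in H^1_D(\Omega_f)^N\times H^1_D(\Omega_s)^N:\
\bv_f\circ\cA=\bv_s\text{ on }\hat\Gamma\}.
\]
The densities $\rho_f,\hat\rho_s$, the viscosity $\mu_f$ and the Lam\'e
parameters $\mu_s,\lambda_s$ are positive constants. Put
\[
\alpha_f=\frac{\rho_f}{k},\quad \alpha_s=\frac{\hat\rho_s}{k},\quad
\nu_f=\mu_f,\quad \nu_s=k\mu_s,\quad
\gamma_f=0,\quad \gamma_s=\frac1{k\lambda_s}.
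\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm on
the domain of the functions concerned, and $\beps$ for the symmetric gradient.
Let
\[
a_0(\bu,\bv)=\sum_{i=f,s}\alpha_i(\bu_i,\bv_i)+\nu_i(\beps(\bu_i),\beps(\bv_i)).
\]
We treat two formulations together. The set $I$ lists the subdomains that carry
a pressure.
\begin{description}
\item[(P) Primal form.] $I=\{f\}$ and
$a(\bu,\bv)=a_0(\bu,\bv)+k\lambda_s(\dv\bu_s,\dv\bv_s)$. This is the system of
\cite{XY}.
\item[(M) Mixed form.] $I=\{f,s\}$ and $a=a_0$. The additional unknown is
$p_s=k\lambda_s\dv\bv_s$. This is the usual way to avoid locking when
$\lambda_s\gg\mu_s$.
\end{description}
In both cases let $\Q=\prod_{i\in I}L^2(\Omega_i)$ and
\[
b(\bv,q)=\sum_{i\in I}(\dv\bv_i,q_i),\qquad c(p,q)=\sum_{i\in I}\gamma_i(p_i,q_i).
\]
The problem is to find $(\bv,p)\in\V\times\Q$ such that
\begin{equation}\label{eq:saddle}
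\left\{
\begin{aligned}
a(\bv,\bphi)+b(\bphi,p)&=\langle g_V,\bphi\rangle &&\forall\bphi\in\V,\\
b(\bv,q)-c(p,q)&=\langle g_Q,q\rangle &&\forall q\in\Q.
\end{aligned}
\right.
\end{equation}
We denote the operators of $a,b,c$ by $A,B,C$, and the operator of
\eqref{eq:saddle} by $\cK$.

The constants in $\lesssim$ and $\simeq$ never depend on
$\rho_f,\hat\rho_s,\mu_f,\mu_s,\lambda_s$, on $k$, or on the mesh size. In the
theorems of Section~3 they depend on the geometry only through the Lipschitz
character and diameter of $\Omega_i$, $i\in I$. For finite elements they also
depend on the shape regularity, the polynomial degrees and the constant in
condition (F) below.

\section{Well-posedness of the discretized systems}

\subsection{The saddle point problem after time discretization}

Define the energy norm and the norm of the Schur complement $S=C+BA^{-1}B'$ by
\[
\|\bv\|_A^2=a(\bv,\bv),\qquad
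\|q\|_S^2=c(q,q)+\sup_{\bv\in\V}\frac{b(\bv,q)^2}{\|\bv\|_A^2}.
\]
For fixed parameters, $\|\cdot\|_S$ is equivalent to the $L^2$ norm. Indeed, $c$
controls $q_s$, the Stokes inf-sup condition controls $q_f$ up to a constant,
and a velocity with nonzero flux through $\partial\Omega_f$ controls that
constant. The following fact is standard \cite{MW,Zul}.

\begin{lemma}\label{lm:abstract}
If $\V\times\Q$ has the norm $(\|\bv\|_A^2+\|q\|_S^2)^{1/2}$, then
$\|\cK\|\le4$ and $\|\cK^{-1}\|\le4$.
\end{lemma}

\begin{proof}
We have
\[
\cK=\mathcal U'\begin{pmatrix}A&0\\0&-S\end{pmatrix}\mathcal U,\qquad
\mathcal U=\begin{pmatrix}1&A^{-1}B'\\0&1\end{pmatrix}.
\]
The middle factor is an isometry onto the dual space. Since
$\|A^{-1}B'q\|_A\le\|q\|_S$, both $\mathcal U$ and $\mathcal U^{-1}$ have norm
at most $2$.
\end{proof}

The task is therefore to identify $\|\cdot\|_S$. Let
$\W=\prod_{i\in I}H^1(\Omega_i)$, with no continuity across the interface. With
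$\bn_i$ the outer normal of $\Omega_i$, define
\begin{align*}
E_0(q)&=\sum_{i\in I}(\nu_i^{-1}+\gamma_i)\|q_i\|^2,&
E_1(w)&=\sum_{i\in I}\alpha_i^{-1}\|\nabla w_i\|^2+\gamma_i\|w_i\|^2,\\
e(\bv,w)&=\sum_{i\in I}\int_{\partial\Omega_i}w_i\,\bv_i\cdot\bn_i,&
E_\partial(w)&=\sup_{\bv\in\V}\frac{e(\bv,w)^2}{\|\bv\|_A^2}.
\end{align*}
Our pressure norm is
\begin{equation}\label{eq:star}
\|q\|_*^2=\inf_{w\in\W}\big\{E_0(q-w)+E_1(w)+E_\partial(w)\big\}.
\end{equation}

We shall twice use a partition of unity of Whitney type. Let $D$ be a bounded
domain, let $K\ge1$, and let $r:D\to(0,\infty)$ have Lipschitz constant at most
$1/(16K)$. With $\beta(t)=\max\{1-|t|,0\}$, put
\[
\theta_\xi(x)=\beta\big(j+\log_2r(x)\big)\prod_{l=1}^N\beta(2^jx_l-j_l),\qquad
\xi=(j,j_1,\dots,j_N)\in\mathbb Z^{N+1}.
\]
We keep the indices with $\theta_\xi\not\equiv0$ and choose $x_\xi\in D$ with
$\theta_\xi(x_\xi)\ne0$. Let $r_\xi=4\cdot2^{-j}$ and $B_\xi=B(x_\xi,r_\xi)$,
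and let $KB_\xi$ be the concentric ball of radius $Kr_\xi$. Then
$2r(x_\xi)<r_\xi<8r(x_\xi)$, and so
\begin{equation}\label{eq:pu}
\sum_\xi\theta_\xi=1,\quad \theta_\xi=0\text{ outside }B_\xi,\quad
|\nabla\theta_\xi|\lesssim r_\xi^{-1},\quad
\frac{r_\xi}{16}\le r\le r_\xi\text{ on }D\cap KB_\xi.
\end{equation}
In particular, the overlap of the sets $D\cap KB_\xi$ is bounded in terms of
$K$.

For constant $\ell$, the next lemma is a form of the uniform inf-sup condition
of \cite{MSW}. We need a variable $\ell$ for graded meshes.

\begin{lemma}\label{lm:local}
Let $D$ be a bounded connected Lipschitz domain, and let
$\ell:\bar D\to(0,\infty)$ have Lipschitz constant at most $L$, where $L\ge1$.
For each $q\in L^2(D)$ there are $w\in H^1(D)$ and $\bv\in H^1_0(D)^N$ such that
$\|w\|\lesssim\|q\|$ and
\[
\|\ell^{-1}(q-w)\|^2+\|\nabla w\|^2+\|\bv\|^2+\|\ell\,\nabla\bv\|^2
\lesssim(\dv\bv,q).
\]
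The constants depend only on $L$ and on the Lipschitz character and diameter of
$D$.
\end{lemma}

\begin{proof}
On a bounded connected Lipschitz domain, every $g\in L^2$ of mean zero is the
divergence of some $\bv\in(H^1_0)^N$ with $\|\nabla\bv\|\lesssim\|g\|$. If the
domain is star-shaped with respect to a ball, the constant depends only on the
ratio of the two diameters \cite[Section III.3]{Galdi}.

Suppose first that $\ell_0=\max\ell\ge2L\diam D$. Then $\ell\simeq\ell_0$. Let
$w$ be the mean of $q$, and solve $\dv\bv=\ell_0^{-2}(q-w)$. Since
$\|\bv\|\le\ell_0\|\nabla\bv\|$, the claim follows.

Now let $\ell_0<2L\diam D$. There are $K$ and $t_0$, depending on $D$, with the
following property. For $x\in D$ and $t\le t_0$ there is a domain $U$,
star-shaped with respect to a ball of radius $t$, with
\[
D\cap B(x,t)\subset U\subset D\cap B(x,Kt).
\]
One takes $U=B(x,t)$ if this ball lies in $D$, and otherwise the part of a
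cylinder that lies above the boundary graph.

Apply \eqref{eq:pu} with $r=\eta\ell$, where $\eta$ is so small that
$\eta L\le1/(16K)$ and all $r_\xi\le t_0$. Let $U_\xi$ be the domain belonging
to $(x_\xi,r_\xi)$, and let $q_\xi$ be the mean of $q$ on $U_\xi$. Put
\[
w=\sum_\xi q_\xi\theta_\xi,\qquad
X=\sum_\xi r_\xi^{-2}\|q-q_\xi\|_{L^2(U_\xi)}^2 .
\]
Bounded overlap gives $\|w\|\lesssim\|q\|$. The identities
$q-w=\sum(q-q_\xi)\theta_\xi$ and $\nabla w=\sum(q_\xi-q)\nabla\theta_\xi$ give
$\|\ell^{-1}(q-w)\|^2+\|\nabla w\|^2\lesssim X$.

Choose $\bv_\xi\in H^1_0(U_\xi)^N$ with
\[
\dv\bv_\xi=r_\xi^{-2}(q-q_\xi),\qquad
\|\bv_\xi\|+r_\xi\|\nabla\bv_\xi\|\lesssim r_\xi^{-1}\|q-q_\xi\|_{L^2(U_\xi)}.
\]
Then $\bv=\sum\bv_\xi$ satisfies $(\dv\bv,q)=X$ and
$\|\bv\|^2+\|\ell\nabla\bv\|^2\lesssim X$.
\end{proof}

\begin{theorem}\label{th:cont}
For both {\rm(P)} and {\rm(M)}, $\|q\|_S\simeq\|q\|_*$ for all $q\in\Q$.
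Consequently \eqref{eq:saddle} is well-posed under the norms $\|\cdot\|_A$ and
$\|\cdot\|_*$, uniformly in all material parameters and in the time step.
\end{theorem}

\begin{proof}
For $w\in\W$, integration by parts on each subdomain gives
\[
b(\bv,q)-e(\bv,w)=\sum_{i\in I}(\dv\bv_i,q_i-w_i)-(\bv_i,\nabla w_i).
\]
Since $|\dv\bv_i|\le\sqrt N\,|\beps(\bv_i)|$, it follows that
\begin{equation}\label{eq:key}
|b(\bv,q)-e(\bv,w)|\lesssim\|\bv\|_A\big(E_0(q-w)+E_1(w)\big)^{1/2}.
\end{equation}
Also $c(q,q)\le2E_0(q-w)+2E_1(w)$. Hence $\|q\|_S\lesssim\|q\|_*$.

For the converse, fix $i\in I$ and apply Lemma~\ref{lm:local} to $q_i$ with
$\ell=(\nu_i/\alpha_i)^{1/2}$. This gives a function $w_i$ and a field $\bv$,
which belongs to $\V$ when extended by zero. With $X=b(\bv,q)$, we have
\[
\|\bv\|_A^2\lesssim\alpha_iX,\qquad X\le\|q\|_S\|\bv\|_A,
\]
and so $X/\alpha_i\lesssim\|q\|_S^2$. Therefore
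\[
\nu_i^{-1}\|q_i-w_i\|^2+\alpha_i^{-1}\|\nabla w_i\|^2
\lesssim X/\alpha_i\lesssim\|q\|_S^2 .
\]
The terms with $\gamma_i$ are bounded by a multiple of $c(q,q)$, because
$\|w_i\|\lesssim\|q_i\|$. We have found $w\in\W$ with
\begin{equation}\label{eq:split}
E_0(q-w)+E_1(w)\lesssim\|q\|_S^2.
\end{equation}
For this $w$, \eqref{eq:key} yields $|e(\bv,w)|\lesssim\|\bv\|_A\|q\|_S$ for
every $\bv\in\V$. Thus $E_\partial(w)\lesssim\|q\|_S^2$, and
$\|q\|_*\lesssim\|q\|_S$. The last assertion follows from
Lemma~\ref{lm:abstract}.
\end{proof}

\begin{remark}
The choice of pressure norm cannot be improved. For {\rm(P)} with the energy
norm on $\V$, continuity of $b$ and the inf-sup condition hold uniformly if and
only if the pressure norm is uniformly equivalent to $\|\cdot\|_S$. The norm
$r_{\max}^{-1/2}\|q\|$ of \cite{XY} is only a lower bound for $\|q\|_S$, which
is why augmentation is needed there.
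\end{remark}

\subsubsection*{Unsymmetric cases}

Suppose that a linearized convection form, bounded by
$c_0\|\bu\|_A\|\bv\|_A$ with $c_0<1$, is added to $a$. The time step restriction
imposed in \cite{XY} guarantees such a bound. The new velocity operator and its
inverse are then bounded and coercive in the energy norm and its dual. Hence the
new Schur complement is bounded and coercive in $\|\cdot\|_S$. Block
factorization, as in Lemma~\ref{lm:abstract}, shows that the well-posedness in
Theorem~\ref{th:cont} persists, with constants depending on $c_0$. The same
applies to Theorem~\ref{th:disc} below.

\subsection{The finite element problem}

From now on $\hat\Omega_f$ and $\hat\Omega_s$ are polyhedra. They carry
conforming shape-regular simplicial meshes that match on $\hat\Gamma$. The
interface and the Dirichlet boundaries are unions of faces. The map $\cA$ is
affine on each element, and the image mesh on $\Omega_f$ is shape regular. On
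each subdomain we fix a continuous piecewise linear function $h$ with
$h\simeq h_T=\diam T$ on each element $T$. Its Lipschitz constant is $O(1)$.

The space $\V_h\subset\V$ consists of the continuous piecewise polynomials of
degree $m$. Let $\Q_h=\prod_{i\in I}\Q_{h,i}$, where $\Q_{h,i}$ is the space of
all piecewise polynomials of degree $m'\ge0$, or of all continuous ones of
degree $m'\ge1$. We assume that some $\bv\in\V_h$ has nonzero flux through
$\partial\Omega_f$; otherwise the discrete system is singular. Let $\cK_h$ be
the Galerkin operator of \eqref{eq:saddle} on $\V_h\times\Q_h$.

Write $\V^0_{h,i}$ for the discrete velocities on $\Omega_i$ that vanish on
$\partial\Omega_i$. Our stability assumption concerns each subdomain separately.
\begin{description}
\item[(F)] For $i\in I$ there is a map $\Pi:H^1_0(\Omega_i)^N\to\V^0_{h,i}$ with
$(\dv(\bv-\Pi\bv),q)=0$ for all $q\in\Q_{h,i}$, and
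\[
\|\nabla\Pi\bv\|\lesssim\|\nabla\bv\|,\qquad
\|\Pi\bv\|\lesssim\|\bv\|+\|h\nabla\bv\|.
\]
\end{description}
Local Fortin operators satisfy (F) on shape-regular meshes. Examples are the
two-dimensional $P_2$-$P_0$ pair used in \cite{XY} and, under the usual mesh
conditions, the Taylor-Hood pairs \cite{GS,DST}. On quasi-uniform meshes (F) is
automatic for stable pairs. This was proved in \cite{GSS} for domains with $H^2$
regularity, and the case of nonconvex polyhedra was left open there.

\begin{lemma}\label{lm:fortin}
Suppose that the mesh of $\Omega_i$ is quasi-uniform, and that
\[
\sup_{\bv\in\V^0_{h,i}}\frac{(\dv\bv,q)}{\|\nabla\bv\|}\gtrsim\|q\|
\qquad\text{for all }q\in\Q_{h,i}\text{ of mean zero}.
\]
Then {\rm(F)} holds on $\Omega_i$, and moreover
$\|\bv-\Pi\bv\|\lesssim h\|\nabla\bv\|$.
\end{lemma}

\begin{proof}
Here $h$ may be taken constant. We use three standard operators.

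First, the inf-sup condition gives a linear map
$\Pi_0:(H^1_0)^N\to\V^0_{h,i}$, bounded in $H^1$, with
$\dv(\bv-\Pi_0\bv)\perp\Q_{h,i}$.

Second, on a Lipschitz domain there is a linear operator $\cR$ on functions of
mean zero with $\dv\cR g=g$ that is bounded from $(H^1)'$ to $(L^2)^N$, from
$L^2$ to $(H^1_0)^N$, and from $H^1_0$ to $(H^2_0)^N$. This is the Bogovskii
operator \cite{GHH}. Thus $Z=1-\cR\dv$ maps $(H^1_0)^N$ to divergence-free
fields, and it is bounded in the norms of $L^2$, $H^1_0$ and $H^2_0$.

Third, for $\delta>0$ let $M_\delta$ multiply by a cutoff and then mollify with
radius $\delta$. The cutoff rises linearly from $0$ to $1$ as the distance to
the boundary goes from $2\delta$ to $3\delta$. By Hardy's inequality, $M_\delta$
maps $H^1_0$ to $H^2_0$ and
\[
\|\bz-M_\delta\bz\|+\delta\|\nabla M_\delta\bz\|
+\delta^2\|\nabla^2M_\delta\bz\|\lesssim\delta\|\nabla\bz\|.
\]

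Given $\by\in(H^1_0)^N$, put $\bz=\by-\Pi_0\by$ and $\bu=ZM_\delta\bz$. Then
\[
\dv\bu=0,\qquad \|\nabla\bu\|\lesssim\|\nabla\by\|,\qquad
\|\nabla^2\bu\|\lesssim\delta^{-1}\|\nabla\by\|.
\]
Since $\dv\bz\perp\Q_{h,i}$, approximation in $\Q_{h,i}$ gives
$\|\dv\bz\|_{(H^1)'}\lesssim h\|\nabla\by\|$. The identity
$\bz-\bu=Z(\bz-M_\delta\bz)+\cR\dv\bz$ now shows that
\begin{equation}\label{eq:zu}
\|\bz-\bu\|\lesssim(\delta+h)\|\nabla\by\|.
\end{equation}

Let $I_h$ be the Scott-Zhang interpolant onto $\V^0_{h,i}$. The linear map
$\mathcal E\by=\bu-I_h\bu$ satisfies
$\|\nabla\mathcal E\by\|\le C_1(h/\delta)\|\nabla\by\|$, with $C_1$ independent
of $\delta$. Choose $\delta=2C_1h$. For any $\bv\in(H^1_0)^N$ we can then solve
$\by-\mathcal E\by=\bv$ with $\|\nabla\by\|\le2\|\nabla\bv\|$.

Define $\Pi\bv=\Pi_0\by+I_h\bu$. Then
$\|\nabla\Pi\bv\|\lesssim\|\nabla\bv\|$ and $\bv-\Pi\bv=\bz-\bu$. The divergence
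of this difference is orthogonal to $\Q_{h,i}$, and \eqref{eq:zu} gives the
$L^2$ estimate.
\end{proof}

We now define the discrete pressure norm. Let $\W_h\subset\W$ consist of the
functions that are continuous and piecewise linear on each $\Omega_i$,
$i\in I$. Let $J:\W_h\to\Q_h$ be the inclusion if $m'\ge1$, and the elementwise
mean if $m'=0$. In both cases
\begin{equation}\label{eq:J}
\|Jw_i\|\le\|w_i\|,\qquad \|h^{-1}(w_i-Jw_i)\|\lesssim\|\nabla w_i\|.
\end{equation}
Define $\|\cdot\|_{S,h}$ and $E_{\partial,h}$ like $\|\cdot\|_S$ and
$E_\partial$, with the suprema taken over $\V_h$. Put
\begin{align*}
E_{0,h}(q)&=\sum_{i\in I}\sum_{T\subset\Omega_i}
\Big(\frac1{\nu_i+\alpha_ih_T^2}+\gamma_i\Big)\|q_i\|_{L^2(T)}^2,\\
\|q\|_{*,h}^2&=\min_{w\in\W_h}
\big\{E_{0,h}(q-Jw)+E_1(w)+E_{\partial,h}(w)\big\}.
\end{align*}

\begin{theorem}\label{th:disc}
Assume {\rm(F)}. For both {\rm(P)} and {\rm(M)},
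$\|q\|_{S,h}\simeq\|q\|_{*,h}$ for all $q\in\Q_h$. Consequently the finite
element problem is well-posed under the norms $\|\cdot\|_A$ and
$\|\cdot\|_{*,h}$, uniformly in all material and discretization parameters.
\end{theorem}

\begin{proof}
It suffices to prove the discrete versions of \eqref{eq:key} and
\eqref{eq:split}, in which $E_0(q-w)$ is replaced by $E_{0,h}(q-Jw)$. For
$\bv\in\V_h$ and $w\in\W_h$,
\[
b(\bv,q)-e(\bv,w)=\sum_{i\in I}(\dv\bv_i,q_i-Jw_i)
+(\dv\bv_i,Jw_i-w_i)-(\bv_i,\nabla w_i).
\]
The inverse estimate $\|h\dv\bv_i\|\lesssim\|\bv_i\|$ and \eqref{eq:J} give the
discrete version of \eqref{eq:key}. They also give
$c(q,q)\le2E_{0,h}(q-Jw)+2E_1(w)$.

Next apply Lemma~\ref{lm:local} to $q_i$ with
$\ell=(\nu_i/\alpha_i)^{1/2}+h$. Call the resulting functions $\tilde w$ and
$\bv$, and let $X=(\dv\bv,q_i)$. By (F),
\[
b(\Pi\bv,q)=X,\qquad
\|\Pi\bv\|_A^2\lesssim\alpha_i\big(\|\bv\|^2+\|\ell\nabla\bv\|^2\big)
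\lesssim\alpha_iX .
\]
Hence $X/\alpha_i\lesssim\|q\|_{S,h}^2$. Let $w_i$ be the Cl\'ement interpolant
of $\tilde w$, so that
\[
\|w_i\|\lesssim\|\tilde w\|,\qquad
\|h^{-1}(\tilde w-w_i)\|+\|\nabla w_i\|\lesssim\|\nabla\tilde w\|.
\]
From $\ell\ge h$ and \eqref{eq:J} we obtain
\[
\|\ell^{-1}(q_i-Jw_i)\|^2+\|\nabla w_i\|^2\lesssim X,\qquad
\|q_i-Jw_i\|+\|w_i\|\lesssim\|q_i\|.
\]
Since $\alpha_i\ell^2\simeq\nu_i+\alpha_ih_T^2$ on $T$, this proves the discrete
version of \eqref{eq:split}. The equivalence follows as in
Theorem~\ref{th:cont}.

Finally, suppose that $\|q\|_{S,h}=0$. Then $q_s=0$ in case (M), $q_f$ is
constant by (F), and $q_f=0$ by the flux assumption. So $\|\cdot\|_{S,h}$ is a
norm, and Lemma~\ref{lm:abstract} applies on $\V_h\times\Q_h$.
\end{proof}

\section{Solution of the linear systems}

We now consider (M) with any $\lambda_s>0$, or (P) with
$\lambda_s\le\Lambda\mu_s$. The reference polyhedra are fixed. Constants may
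also depend on them, on the Korn constants of $H^1_D(\Omega_f)^N$ and
$H^1_D(\Omega_s)^N$, on the bi-Lipschitz constant of $\cA$ and, for (P), on
$\Lambda$. Korn's inequality gives
\begin{equation}\label{eq:korn}
\|\bv\|_A^2\simeq\sum_{i=f,s}\alpha_i\|\bv_i\|^2+\nu_i\|\nabla\bv_i\|^2 .
\end{equation}
Let $n$ be the number of elements, which is comparable to the number of
unknowns. Let $n_\partial$ be the number of mesh faces on
$\Sigma=\partial\hat\Omega_f\cup\partial\hat\Omega_s$. Costs are counted in
exact arithmetic operations.

\subsection{A coarse space concentrated at the boundary}

Let $D$ be one of the reference domains, and let $d(x)=\dist(x,\partial D)$. Let
$\Y$ be the scalar Lagrange space of degree $1$ or $m$ on $D$, with nodal basis
$\{\phi_z\}$, and let $\Y^0=\Y\cap H^1_0(D)$. Write $\omega_z$ for the union of
the elements containing the node $z$, and $\omega_T$ for the union of those
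touching $T$. Shape regularity gives a constant $c_1>0$ such that
\begin{equation}\label{eq:shape}
\begin{aligned}
&B(z,c_1h_T)\subset\omega_z&&\text{for each node $z\in T$ with }z\notin\partial D,\\
&d\ge c_1h_T\text{ on }T&&\text{for each $T$ with }T\cap\partial D=\emptyset.
\end{aligned}
\end{equation}

Apply \eqref{eq:pu} with $K=33$ and $r=\eta d$, where
$\eta=\min\{1/(16K),c_1/32\}$. Then $KB_\xi\subset D$, and
$B_{\xi'}\subset KB_\xi$ whenever $B_{\xi'}$ meets $B_\xi$. Put
\[
\psi_\xi=\sum_{z\notin\partial D}\theta_\xi(z)\phi_z .
\]
The \emph{generators} are the functions $\phi_z$ with $z\in\partial D$ and the
nonzero functions $\psi_\xi$. Their span is denoted by $\Y^\partial$. With
$v_\xi$ the mean of $v$ on $B_\xi$, define
\[
P:\Y\to\Y^\partial,\qquad
Pv=\sum_{z\in\partial D}v(z)\phi_z+\sum_\xi v_\xi\psi_\xi .
\]
This operator is used only in the analysis. It is stable in two norms at once,
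and therefore in every weighted combination of them.

\begin{lemma}\label{lm:P}
We have $P1=1$. For $v\in\Y$,
\[
v-Pv\in\Y^0,\qquad \|Pv\|\lesssim\|v\|,\qquad \|\nabla Pv\|\lesssim\|\nabla v\|.
\]
\end{lemma}

\begin{proof}
The first two assertions follow from the definition. We prove the estimates
element by element, with $j=0,1$.

Let $T$ touch $\partial D$, and let $z\notin\partial D$ be a node of $T$. A ball
$B_\xi$ containing $z$ has $r_\xi\le16\eta d(z)\le c_1h_T/2$. By
\eqref{eq:shape} it lies in $\omega_z$. Hence all nodal values of $Pv$ on $T$
lie between the minimum and the maximum of $v$ on $\omega_T$. Inverse estimates
give $\|\nabla^jPv\|_{L^2(T)}\lesssim\|\nabla^jv\|_{L^2(\omega_T)}$. These
bounds can be summed over $T$.

If $T$ does not touch $\partial D$, then $Pv$ is the Lagrange interpolant on $T$
of $\tilde v=\sum v_\xi\theta_\xi$. On $B_\xi$ we have
$\nabla\tilde v=\sum_{\xi'}(v_{\xi'}-v_\xi)\nabla\theta_{\xi'}$. The
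Cauchy-Schwarz and Poincar\'e inequalities give
\[
\sup_{B_\xi}|\nabla^j\tilde v|^2\lesssim r_\xi^{-N}\|\nabla^jv\|^2_{L^2(KB_\xi)}.
\]
It follows that
\[
\|\nabla^jPv\|_{L^2(T)}^2\lesssim
|T|\sum_{\xi:\,B_\xi\cap T\ne\emptyset}r_\xi^{-N}\|\nabla^jv\|^2_{L^2(KB_\xi)}.
\]
By \eqref{eq:shape}, the elements of this kind that meet a given $B_\xi$ have
$h_T\lesssim r_\xi$. Their total volume is therefore $O(r_\xi^N)$. Summing over
$T$ and using the bounded overlap of the balls $KB_\xi$ completes the proof.
\end{proof}

We transport the fluid spaces to $\Omega_f$ by $\cA$. Lemma~\ref{lm:P} remains
true there, because $\cA$ is bi-Lipschitz. Let $\V^\partial\subset\V_h$ consist
of the velocities whose components lie in $\Y^\partial$ (of degree $m$) on each
subdomain. Its generators are the nodal basis functions of $\V_h$ at the nodes
on $\Sigma$, and the functions $\psi_\xi$ times coordinate vectors. Let
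$\W^\partial\subset\W_h$ be the product of the spaces $\Y^\partial$ (of degree
$1$) over $i\in I$. Since $P$ preserves boundary values, it maps $\V_h$ into
$\V^\partial$ and $\W_h$ into $\W^\partial$.

Form a graph on all generators of $\V^\partial$ and $\W^\partial$ by joining two
of them if both are nonzero on a common element. We show that this graph has
separators as small as those of a planar graph, even for $N=3$. The proof adapts
the sphere separators of \cite{MTTV}, in the elementary form given in
\cite{HP}. A related bound for graphs in hyperbolic space appears in \cite{KB}.

\begin{lemma}\label{lm:sep}
Only $O(1)$ generators are nonzero on each element, and there are
$O(n_\partial)$ generators in all. Every subgraph with $s$ vertices has a set of
$O(\sqrt s)$ vertices whose removal leaves two parts, not joined by an edge,
with at most $\vartheta s$ vertices each. Here $\vartheta<1$ is fixed. Such a
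set can be found in $O(s\log s)$ operations.
\end{lemma}

\begin{proof}
We work in the reference configuration. The first assertion holds because each
node lies in $O(1)$ of the balls $B_\xi$.

\emph{Counting.} There are $O(n_\partial)$ nodes on $\Sigma$. If
$\psi_\xi\ne0$, then $B_\xi$ contains a node $z\notin\partial D$, and
$h(z)\lesssim d(z)\simeq r_\xi$. The set
$\Delta_\xi=\partial D\cap B(x_\xi,2d(x_\xi))$ has surface measure
$\gtrsim r_\xi^{N-1}$. Since $h$ is Lipschitz, $h\lesssim r_\xi$ on
$\Delta_\xi$. A point of $\partial D$ lies in $O(1)$ sets $\Delta_\xi$ for each
value of $r_\xi$, and these values are powers of $2$. Hence the number of
nonzero $\psi_\xi$ is bounded by a multiple of
\[
\int_{\partial D}\ \sum_{\xi:\ \psi_\xi\ne0,\ y\in\Delta_\xi}r_\xi^{1-N}\,dS(y)
\lesssim\int_{\partial D}h^{1-N}\,dS\lesssim n_\partial .
\]

\emph{Geometry.} Give each generator $\psi$ a center $x_\psi$ and a radius
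$r_\psi$. These are $z$ and $h(z)$ for a nodal function, and $x_\xi$ and $r_\xi$
for $\psi_\xi$. At an interface node the two values of $h$ are comparable, and
either may be used.

If $\psi$ is nonzero on $T\subset\bar D$, then \eqref{eq:shape} gives
$r_\psi\simeq h_T+\dist(T,\partial D)$ and $\dist(x_\psi,T)\lesssim r_\psi$. So
adjacent generators have comparable radii, and their centers are $O(r_\psi)$
apart. Moreover $\dist(x_\psi,\Sigma)\lesssim r_\psi$. By \eqref{eq:pu} and
shape regularity, the balls $B(x_\psi,c_2r_\psi)$ have bounded overlap for some
fixed $c_2\in(0,1)$. In particular the graph has bounded degree.

\emph{Separation.} We may assume that $s$ is large. Let $M$ balls of radius
$1/4$ suffice to cover a closed ball of radius $2$, and put $s_0=s/(2M)$. In
each coordinate direction, choose $O(1)$ hyperplanes so that each open slab or
half-space cut out by them contains fewer than $s_0$ of the $s$ centers. The
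hyperplanes meet in $O(1)$ grid points. Among the closed balls about grid points
that contain at least $s_0$ centers, let $\bar B(x_0,R_0)$ be a smallest one.
Then $R_0>0$, since only $O(1)$ centers can coincide.

A ball of radius $R_0/4$ with at least $s_0$ centers would meet a hyperplane in
each direction. It would then lie in a ball of radius
$(1+\sqrt N)R_0/4<R_0$ about a grid point, which is impossible. Thus
$\bar B(x_0,2R_0)$ contains at most $Ms_0=s/2$ centers.

For $R\in[R_0,2R_0]$, remove the generators centered in $\bar B(x_0,R)$ that
have a neighbor centered outside this ball. The remaining inner and outer parts
are not joined, and each has at most $(1-1/(2M))s$ vertices. A removed generator
has its center within $O(r_\psi)$ of the sphere. The number removed, averaged
over $R$, is therefore bounded by a multiple of
\[
\sum_{x_\psi\in\bar B(x_0,2R_0)}\min\{1,r_\psi/R_0\}.
\]
By bounded overlap, only $O(1)$ terms have $r_\psi\ge R_0$. For $j\ge0$,
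consider the terms with $2^{-j-1}R_0\le r_\psi<2^{-j}R_0$. Their balls
$B(x_\psi,c_2r_\psi)$ lie in $B(x_0,3R_0)$ and within $O(2^{-j}R_0)$ of
$\Sigma$. This region has volume $O(2^{-j}R_0^N)$, so there are
$O(2^{j(N-1)})$ such terms. As $N\le3$, the average is bounded by a multiple of
\[
1+\sum_{j\ge0}2^{-j}\min\{s,4^j\}\lesssim\sqrt s .
\]
The hyperplanes, the radius $R_0$ and the best $R$ are all found by sorting.
\end{proof}

\subsection{An optimal preconditioner for FSI}

Inside the subdomains we need only scalar Dirichlet problems with constant
coefficients. For $\sigma\ge0$ and $\tau>0$, let $G_i(\sigma,\tau)$ be a
symmetric positive definite preconditioner on the space $\Y^0$ of $\Omega_i$
that can be applied in $O(n)$ operations and satisfies
\begin{equation}\label{eq:G}
\langle G_i(\sigma,\tau)^{-1}v,v\rangle\simeq\sigma\|v\|^2+\tau\|\nabla v\|^2
\qquad\forall v\in\Y^0,
\end{equation}
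uniformly in $\sigma$ and $\tau$. Such operators are known. They can be built on
the reference mesh, once for all time steps.
\begin{itemize}
\item Suppose that the reference mesh comes from a fixed mesh by uniform
refinement. Then additive multilevel preconditioners for reaction-diffusion
problems satisfy \eqref{eq:G} and take $O(n)$ operations to set up
\cite{Osw,BPV}.
\item On any shape-regular mesh, the right-hand side of \eqref{eq:G} is
equivalent to
\[
\sum_T\Big(\sigma h_T^N\sum_{z\in T}v(z)^2
+\tau h_T^{N-2}\sum_{y,z\in T}(v(y)-v(z))^2\Big),
\]
where $y,z$ run over nodes (cf.\ \cite{BHV}). The matrix of this form is
symmetric, positive definite and diagonally dominant. By the sparsified Cholesky
theorem of \cite{KLPSS}, every such matrix of order $O(n)$ is spectrally
equivalent, within the factor $e^{3/4}$, to a product $U^T\Delta U$. Here
$\Delta$ is diagonal, $U$ is triangular with $O(n)$ nonzero entries, and both
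can be computed in polynomial time.
\end{itemize}

Let $A_\partial$, $L_\partial$ and $F_\partial$ be the operators of $a$ on
$\V^\partial$, of $E_1$ on $\W^\partial$, and of $e$ on
$\V^\partial\times\W^\partial$. Put
\[
S_\partial=L_\partial+F_\partial A_\partial^{-1}F_\partial'.
\]
Let $M_h$ be the diagonal of the matrix of $E_{0,h}$ in the nodal basis.
Suppressing inclusions of subspaces and their adjoints, we define
$\cB_h=\operatorname{diag}(\cB_V,\cB_Q)$ by
\begin{equation}\label{eq:prec}
\begin{aligned}
\cB_V&=A_\partial^{-1}+\sum_{i=f,s}G_i(\alpha_i,\nu_i),\\
\cB_Q&=M_h^{-1}
+J\Big(S_\partial^{-1}+\sum_{i\in I}G_i(\gamma_i,\alpha_i^{-1})\Big)J'.
\end{aligned}
\end{equation}
In $\cB_V$ the operators $G_i$ have degree $m$ and act on each component. In
$\cB_Q$ they have degree $1$.

\begin{theorem}\label{th:main}
Assume {\rm(F)}. Consider {\rm(M)} with arbitrary $\lambda_s>0$, or {\rm(P)}
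with $\lambda_s\le\Lambda\mu_s$.
\begin{enumerate}
\item The condition number satisfies $\kappa(\cB_h\cK_h)\lesssim1$, uniformly in
$\rho_f,\hat\rho_s,\mu_f,\mu_s,\lambda_s$, the time step and the mesh size.
\item Given the operators $G_i$, the preconditioner $\cB_h$ can be set up in
$O(n+n_\partial^{3/2})$ operations and applied in
$O(n+n_\partial\log n_\partial)$ operations.
\item On uniformly refined meshes, MINRES preconditioned by $\cB_h$ reduces the
error in the norms of Theorem~\ref{th:disc} by a factor $\delta\le1/2$ in
$O(n\log(1/\delta))$ operations, with all set-up included.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Condition number.} We use the basic identity for additive preconditioners
(see, e.g., \cite{Osw,Xu}). If $\mathcal G=\sum_jR_j\mathcal G_jR_j'$, where the
$\mathcal G_j$ are symmetric positive definite and the ranges of the $R_j$ span
the space, then
\begin{equation}\label{eq:add}
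\langle\mathcal G^{-1}x,x\rangle
=\min\Big\{\sum_j\langle\mathcal G_j^{-1}x_j,x_j\rangle:\ \sum_jR_jx_j=x\Big\}.
\end{equation}

By \eqref{eq:korn} and Lemma~\ref{lm:P}, $\|P\bv\|_A\lesssim\|\bv\|_A$ on
$\V_h$. Also $\bv-P\bv$ vanishes on both subdomain boundaries. Inserting the
splitting $\bv=P\bv+(\bv-P\bv)$ in \eqref{eq:add} gives
$\langle\cB_V^{-1}\bv,\bv\rangle\lesssim\|\bv\|_A^2$. The reverse bound follows
from the triangle inequality, applied to an arbitrary splitting.

The form $e$ depends only on boundary values. Hence $e(\bv,w)=e(P\bv,w)$, and
the stability of $P$ gives
\[
E_{\partial,h}(w)\simeq\sup_{\bv\in\V^\partial}\frac{e(\bv,w)^2}{\|\bv\|_A^2}.
\]
Consequently
\[
\langle S_\partial w,w\rangle\simeq E_1(w)+E_{\partial,h}(w)
\qquad\forall w\in\W^\partial.
\]
This form is positive definite. Indeed, $E_1$ vanishes only on multiples of the
function $\mathbf 1_f$ that equals $1$ in the fluid and $0$ elsewhere, and
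$E_{\partial,h}(\mathbf 1_f)>0$ by the flux assumption.

Let $\mathcal G$ be the operator in parentheses in \eqref{eq:prec}. In any
splitting of $w\in\W_h$ admitted in \eqref{eq:add}, the part in $\W^\partial$
has the boundary values of $w$, and so the same value of $E_{\partial,h}$.
Moreover $E_1(Pw)\lesssim E_1(w)$ by Lemma~\ref{lm:P}. The argument used for the
velocity therefore gives
\[
\langle\mathcal G^{-1}w,w\rangle\simeq E_1(w)+E_{\partial,h}(w)
\qquad\forall w\in\W_h.
\]
Elementwise norm equivalence shows that
$\langle M_hq,q\rangle\simeq E_{0,h}(q)$. A further application of
\eqref{eq:add} yields $\langle\cB_Q^{-1}q,q\rangle\simeq\|q\|_{*,h}^2$. The
first assertion now follows from Theorem~\ref{th:disc}.

\emph{Cost.} At each node, $d$ and the $O(1)$ nonzero values $\theta_\xi$ are
computed in $O(1)$ operations. By Lemma~\ref{lm:sep}, assembling the coarse
matrices and applying the transfer operators take $O(n)$ operations. The same is
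true of $J$ and $M_h$. It remains to factor $A_\partial$ and
\[
\cK_\partial=\begin{pmatrix}A_\partial&F_\partial'\\
F_\partial&-L_\partial\end{pmatrix},
\]
since the lower right block of $\cK_\partial^{-1}$ is $-S_\partial^{-1}$.

We use the generalized nested dissection theorem \cite{LRT}. If a graph with $s$
vertices and all its subgraphs have separators as in Lemma~\ref{lm:sep}, then
recursive separation yields an elimination order with $O(s\log s)$ fill and
$O(s^{3/2})$ operations. Here $s\lesssim n_\partial$, and the order is found in
$O(s\log^2s)$ operations. Deleting vertices does not increase the fill or the
operation count.

The generators may be linearly dependent. We first eliminate their $L^2$ Gram
matrices in this order and delete each generator whose pivot is zero. This
leaves bases of $\V^\partial$ and $\W^\partial$. The positive definite matrix
$A_\partial$ can then be factored without pivoting.

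The kernel of $L_\partial$ is spanned by $\mathbf 1_f$, which lies in
$\W^\partial$ because $P1=1$. Choose a basis function that occurs in the
expansion of $\mathbf 1_f$, and move it to the end of the order. This adds at
most one full row and column to the factors. Every proper leading principal
submatrix of $\cK_\partial$ now has a positive definite velocity block and a
negative definite pressure block. It is therefore nonsingular (cf.\ \cite{Van}).
The full matrix is nonsingular because $S_\partial$ is positive definite. So
elimination succeeds without pivoting, which proves the second assertion.

On uniformly refined meshes,
$n_\partial\lesssim n^{(N-1)/N}\le n^{2/3}$. The set-up, including the
multilevel operators $G_i$, and each iteration then cost $O(n)$ operations. By
the first assertion, $O(\log(1/\delta))$ iterations reduce the residual in the
$\cB_h$-norm by any fixed multiple of $\delta$. By Theorem~\ref{th:disc}, this
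norm of the residual is equivalent to the stated norm of the error.
\end{proof}

\begin{remark}
Suppose that the structure velocities belong to a pair satisfying {\rm(F)} whose
pressure space contains their divergences, as for stable Scott-Vogelius
elements. Eliminating $p_s$ from {\rm(M)} then gives exactly {\rm(P)}. In this
case Theorem~\ref{th:main} solves the primal system for every $\lambda_s$.
\end{remark}

\subsection{Comparison with the Cahouet-Chabard preconditioner}

The boundary term in \eqref{eq:star} cannot be replaced by a continuity
condition on $w$. To see this, take (M) with $\cA$ the identity. Let the two
subdomains fill a domain $\Omega$, with Dirichlet conditions on all of
$\partial\Omega$. The weighted Cahouet-Chabard preconditioner of \cite{OPR},
with the compressibility term included, corresponds to
\[
\|q\|_{CC}^2=\inf_{w\in H^1(\Omega)}\big\{E_0(q-w)+E_1(w)\big\}.
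\]
For these $w$ we have $e(\cdot,w)=0$, so $\|q\|_S\lesssim\|q\|_{CC}$. The
converse fails.

\begin{proposition}\label{pr:cc}
Let $\alpha_f=\nu_s=1$, $\alpha_s=\delta$ and $\nu_f=\delta^2$, with $\gamma_s$
arbitrary. As $\delta\to0$, the ratio of the supremum to the infimum of
$\|q\|_{CC}^2/\|q\|_S^2$ is at least a constant times
$\delta^{-1}=\rho_f/\hat\rho_s$.
\end{proposition}

\begin{proof}
Fix a smooth function $\varphi$ that is not constant on $\hat\Gamma$, and let
$q=(\varphi,0)$. Take $w=q$ in \eqref{eq:star}. The trace and Korn inequalities
on $\Omega_s$ give $E_\partial(w)\lesssim1$, so $\|q\|_S\lesssim1$.

Now let $w\in H^1(\Omega)$ and $X=E_0(q-w)+E_1(w)$. Then
\[
\|\varphi-w_f\|\le\delta X^{1/2},\qquad
\|\varphi-w_f\|_{H^1}\lesssim1+X^{1/2},\qquad
\|\nabla w_s\|^2\le\delta X.
\]
Let $\bar w$ be the mean of $w_s$. The trace inequality
$\|u\|^2_{L^2(\hat\Gamma)}\lesssim\|u\|\,\|u\|_{H^1}$ and the Poincar\'e
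inequality give
\[
1\lesssim\|\varphi-\bar w\|^2_{L^2(\hat\Gamma)}
\lesssim\|\varphi-w\|^2_{L^2(\hat\Gamma)}+\|w-\bar w\|^2_{L^2(\hat\Gamma)}
\lesssim\delta(1+X).
\]
Thus $\|q\|_{CC}^2\gtrsim\delta^{-1}$ for small $\delta$.

On the other hand, take $q=(\varphi,0)$ for a fixed nonzero
$\varphi\in C_c^\infty(\Omega_f)$. The choice $w=q$ gives
$\|q\|_{CC}\lesssim1$, and the test function $\bv=(-\nabla\varphi,0)$ gives
$\|q\|_S\gtrsim1$.
\end{proof}

\section*{Concluding remarks}

We have identified the pressure Schur complement norm of the discretized FSI
system for all material and discretization parameters. This yields uniform
well-posedness in the energy norm and a uniformly robust preconditioner, which
has linear cost on uniformly refined meshes.

Some cases remain open. On meshes with $n_\partial\gg n^{2/3}$, our bound for
the set-up is superlinear, and on general meshes the scalar preconditioners need
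a one-time polynomial set-up. For the primal form with low-order elements and
$\lambda_s/\mu_s\to\infty$, Theorem~\ref{th:disc} holds, but we obtain a fast
solver only for the mixed discretization. Implicit convection is covered only
under a time step restriction. We report no numerical experiments, and the size
of the constants in practice remains to be measured.

\end{document}
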